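\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ttm}{Theorem}
\newtheorem*{quest}{Question}

\def\tb{\operatorname{tb}}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\dfn#1{{\em #1}}

\begin{document}

\title{Legendrian Torus Knots from Legendrian Unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etnyre and Honda that Legendrian torus knots in the tight $S^3$ are determined by their classical invariants, and we recover the range of these invariants. The proof exhibits the knots as satellites of Legendrian unknots. It uses neither the Giroux--Honda classification of tight contact structures on solid and thickened tori nor symplectic fillings.
\end{abstract}

\maketitle

\section{Introduction}

Convex surface theory has produced most of the known classifications of Legendrian knots. The model for them is the following result of Etnyre and Honda \cite{EH1}, which we reprove here.

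\begin{ttm}
In the standard tight $S^3$, the knot type, the Thurston--Bennequin invariant and the rotation number are a complete set of Legendrian isotopy invariants for oriented Legendrian torus knots.
\end{ttm}

\noindent
We also recover the values taken by the invariants, including the bound $\tb\le pq$ for negative $(p,q)$-torus knots, and the transversal classification.

The proof in \cite{EH1} draws repeatedly on the classification of tight contact structures on $S^1\times D^2$ and $T^2\times I$ \cite{G2,H}. That classification identifies the two Heegaard solid tori, supplies convex tori of every intermediate slope, and supplies pre-Lagrangian tori along which Legendrian divides can be moved. The bound on $\tb$ comes from a separate argument with Stein fillings of a reducible surgery. The later treatments and extensions that we know of, such as \cite{EH2,DET,EMM}, also rest on the classification.

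We use only the basic properties of convex surfaces and bypasses, uniqueness of the tight ball and of the standard neighborhood of a Legendrian knot, and the Eliashberg--Fraser theorem on unknots. There are three points.
\begin{enumerate}
\item A negative torus knot that does not destabilize can be trapped between the boundaries of standard neighborhoods of two Legendrian unknots. One triangle inequality for rotation numbers then computes both $\tb$ and $r$ (Lemma~\ref{squeeze}).
\item The two Legendrian divides crossed by a bypass lie on the boundary of one standard neighborhood, so they are Legendrian isotopic (Lemma~\ref{divides}). This replaces the pre-Lagrangian tori.
\item For a negative torus knot of maximal $\tb$, the dividing set of a single meridian disk is forced. This makes the knot a satellite of a Legendrian unknot with a forced pattern (Lemma~\ref{unique}). Nothing has to be proved about the rest of $S^3$.
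\end{enumerate}

Several ideas are borrowed. The plan of destabilizing, classifying the peaks and comparing their stabilizations is that of \cite{EH1}. So are the homomorphism $f$ of Section~\ref{tori} and the device, due to Honda, of sliding a disk along the divides. Thickening solid tori with bypasses found on annuli is a standard method \cite{H,EH2}. The closest earlier work is \cite[\S3]{EH2}. There, with the help of the classification, the peaks are placed between the neighborhoods of a Legendrian knot and of its stabilization, and the valleys are identified with ruling curves. Arguments for the bound on $\tb$ that avoid fillings appear in \cite[\S4]{EH2} and, inside solid tori, in \cite{Mc}.

The paper \cite{EH1} also classifies Legendrian figure eight knots, by a different method. We do not treat that result.

\begin{quest}
Is there a comparably short argument for the figure eight knot?
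\end{quest}

\section{Basic contact geometry}

Let $\xi$ be the standard cooriented tight contact structure on $S^3$. Contact maps preserve the coorientation, Legendrian knots are oriented, and $\simeq$ denotes Legendrian isotopy. The stabilizations $S_\pm$ are well defined on isotopy classes and commute. They lower $\tb$ by $1$ and change $r$ by $\pm1$; see \cite{Et}. We quote two theorems.

\begin{thm}[Eliashberg \cite{El}]\label{ball}
Tight contact structures on the $3$-ball with the same characteristic foliation on the boundary are isotopic relative to the boundary.
\end{thm}

\begin{thm}[Eliashberg--Fraser \cite{EF}]\label{unknots}
Every Legendrian unknot in $S^3$ is an iterated stabilization of a single one, which has $\tb=-1$ and $r=0$. Thus Legendrian unknots are determined by $\tb$ and $r$, and those with $\tb=-k$ have $r\in\{-k+1,-k+3,\dots,k-1\}$.
\end{thm}

\section{Convexity in contact geometry}

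The first three subsections record standard material, for which we refer to \cite{G1,K1,K2} and \cite[\S\S3, 4.1, 4.2]{H}. The last one contains the first new step.

\subsection{Convex surfaces}

A surface $\Sigma$, closed or with Legendrian boundary, is \dfn{convex} if some contact vector field is transverse to it. The set $\Gamma$ where this field lies in $\xi$ is the \dfn{dividing set}. It separates $\Sigma$ into regions $\Sigma_+$ and $\Sigma_-$. It misses the singularities of the characteristic foliation, and each leaf crosses it at most once.
\begin{itemize}
\item A surface can be made convex by a small perturbation that fixes given disjoint Legendrian curves, provided $\xi$ twists non-positively along them relative to the surface. Once the curves have standard collars, the perturbation can be $C^\infty$-small and supported away from them. The twisting along such a curve $\gamma$ is $-\frac12\#(\gamma\cap\Gamma)$.
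\item (Flexibility.) Any singular foliation divided by $\Gamma$ can be made the characteristic foliation by an isotopy in a thin neighborhood of $\Sigma$, keeping standard collars fixed. The oriented characteristic foliation determines $\xi$ near $\Sigma$.
\item (Tightness.) If $\Sigma\ne S^2$, no component of $\Gamma$ bounds a disk in $\Sigma$. If $\Sigma$ is a torus, its dividing curves do not bound disks in its complement either.
\item The rotation numbers of the components of the oriented boundary add up to $\chi(\Sigma_+)-\chi(\Sigma_-)$.
\end{itemize}

\subsection{Tori, bypasses and standard neighborhoods}\label{tori}

Let $T$ be a Heegaard torus, $S^3=V_0\cup_TV_1$. Choose curves $\mu$ and $\lambda$ on $T$ that bound disks in $V_0$ and $V_1$. Orient them so that a simple curve in the class $a\mu+b\lambda$ links its push-off from $T$ exactly $ab$ times. The \dfn{slope} of such a curve is $a/b$. We use the same coordinates on parallel tori, and the slope of a convex torus means that of its dividing curves.

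A convex torus with $2n$ dividing curves can be put in \dfn{standard form}. This means that it has a collar $(\R^2/\Lambda)\times(-\epsilon,\epsilon)$ with
\[
\xi=\ker\big(\sin(2\pi nx)\,dy+\cos(2\pi nx)\,dz\big),
\]
where $\Lambda$ is generated by $(0,1)$ and some $(1,c)$. The $2n$ circles $\sin(2\pi nx)=0$ on $T$ are the \dfn{divides}, and the curves directed by $\partial_x$ are the \dfn{ruling curves}. The ruling can be given any slope other than that of the divides, without moving the divides. A Legendrian curve on $T$ with zero twisting can be taken to be a divide. Note that $\partial_y$ is a contact vector field. A convex surface that meets $T$ in a ruling curve is taken to be $\{y=\mathrm{const}\}$ in the collar, with transverse field $\partial_y$. Its dividing set then meets $T$ at the points where the ruling curve crosses the divides.

The winding number of the section $\partial_x$ of $\xi|_T$, relative to a trivialization of $\xi$ over $S^3$, defines a homomorphism
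\[
f\colon H_1(T)\to\Z .
\]
On ruling curves and on divides, $f$ is the rotation number. Changing the ruling slope deforms $\partial_x$ through nonvanishing sections, so it does not change $f$.

Suppose that a dividing arc of a convex surface cuts off a half-disk with no other dividing curves in it, and that the surface is not a disk with a single arc. We call the arc \dfn{outermost}. The half-disk can then be enlarged to a \dfn{bypass}: a convex half-disk with Legendrian boundary whose dividing set is that arc. A bypass along a ruling curve is attached along an arc that crosses two consecutive divides and ends on the next dividing curve on each side.

\begin{thm}[Honda {\cite[\S3.4]{H}}]\label{attach}
Pushing $T$ across a bypass attached along a ruling curve gives a convex torus $T'$.
\begin{enumerate}
\item If $n\ge2$, then $T'$ has $2n-2$ dividing curves and contains the divides of $T$ that miss the bypass.
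\item If $n=1$, then $T'$ has two dividing curves. To find their slope, travel on $\R\cup\{\infty\}$ from the slope of $T$ to the ruling slope, upward if the bypass lies in $V_1$ and downward if it lies in $V_0$. The new slope is the last Farey neighbor of the old one that is met.
\end{enumerate}
\end{thm}

A tight solid torus whose convex boundary has two longitudinal dividing curves is a \dfn{standard neighborhood}. After its boundary foliation is adjusted, it is contactomorphic to the subset $\{u^2+w^2\le1\}$ of $(S^1\times\R^2,\ker(dw-u\,d\theta))$; see \cite{K1}. Its core $U=\{u=w=0\}$ is Legendrian isotopic to both divides, and the dividing curves give the contact framing of $U$. So if $V_0$ is a standard neighborhood of $U$, then $T$ has slope $\tb(U)$. If $V_1$ is, then $T$ has slope $1/\tb(U)$.

Two contact embeddings of a standard neighborhood in $S^3$ are isotopic through contact embeddings whenever their cores are Legendrian isotopic. One sees this by shrinking with $(u,w)\mapsto(\delta u,\delta w)$. In other words, Legendrian satellites are well defined; compare \cite[Proposition 5.9]{NT}.

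\subsection{Annuli}

Call a dividing arc of an annulus \dfn{returning} if its ends lie on the same boundary component.

\begin{lem}\label{annulus}
Let $A$ be a convex annulus between Legendrian knots $K$ and $K'$, oriented in parallel, and let $h$ be the number of returning arcs.
\begin{enumerate}
\item $|r(K)-r(K')|\le h$, and $r(K)-r(K')\equiv h\pmod 2$.
\item If an arc returns to $K$, and $K'$ meets $\Gamma$, then $K$ is a stabilization of a knot $K_1$. Moreover $K_1$ and $K'$ cobound a convex annulus whose dividing set is that of $A$ with one arc returning to $K$ deleted.
\item If $h=0$ and $K$ meets $\Gamma$, then $K\simeq K'$.
\end{enumerate}
\end{lem}

\begin{proof}
With no returning arcs we have $\chi(A_+)=\chi(A_-)$, and inserting an outermost arc changes the difference by $\pm1$. This gives (1). In (2), an outermost arc gives a bypass for $K$, and pushing a Legendrian knot across a bypass is the inverse of a stabilization \cite{Et}. In (3), flexibility lets us foliate $A$ by Legendrian circles.
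\end{proof}

\subsection{Legendrian divides}

\begin{lem}\label{divides}
Let $T$ be in standard form, with any $n\ge1$. Let $E$ be a bypass attached along an embedded arc of a ruling curve. Then the two divides $\ell,\ell'$ crossed by this arc are Legendrian isotopic.
\end{lem}

\begin{proof}
Let $v$ be the contact vector field transverse to $E$, equal to $\partial_y$ near $T$. Round the two corners of $\partial E$, keeping it Legendrian. Along $\partial E$, the field $v$ lies in $\xi$ only at the two points on $\ell$ and $\ell'$.

Let $Y\subset T$ be a thin neighborhood of the annulus between $\ell$ and $\ell'$ that is crossed by the middle of the attaching arc. Even when $n=1$, this is an annulus meeting $E$ in a single arc. Push $Y$ slightly along $\pm\partial_z$ toward $E$, and push $E$ slightly both ways along $v$. After smoothing, the region swept out is a solid torus $W$ with meridian disk $E$ and longitudes $\ell,\ell'$.

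Near $\ell\cup\ell'\cup\partial E$, the torus $\partial W$ is a union of flow lines of $v$. Hence $\ell$ and $\ell'$ are circles of singularities of $\partial W$, and each of the two annuli between them is crossed by a nonsingular leaf, namely an arc of $\partial E$. Make $\partial W$ convex by a $C^\infty$-small perturbation supported away from $\ell\cup\ell'$. Each annulus is still crossed by a leaf.

The dividing curves are essential and miss $\ell\cup\ell'$. So they are parallel to $\ell$, and each of them meets one of these two leaves. There are therefore exactly two. Thus $W$ is a standard neighborhood with divides $\ell$ and $\ell'$, and both are isotopic to its core.
\end{proof}

\section{Torus Knots}

An oriented $(p,q)$-torus knot is a curve in the class $p\mu+q\lambda$ on a Heegaard torus. Unknots are covered by Theorem~\ref{unknots}. We may exchange $V_0$ and $V_1$, or reverse both $\mu$ and $\lambda$, so from now on $p$ and $q$ are coprime and $|p|>q\ge2$. When $p<0$ we write
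\[
-p=mq+e,\qquad m\ge1,\quad 0<e<q .
\]
For a Legendrian $(p,q)$-torus knot $K$, the twisting of $\xi$ relative to the torus is
\[
t(K)=\tb(K)-pq .
\]
If $t(K)\le0$, then $K$ lies on a convex Heegaard torus.

\subsection{Legendrian Torus Knots}

We shall prove the following two statements.

\begin{thm}\label{main}
Legendrian $(p,q)$-torus knots with equal $\tb$ and equal $r$ are Legendrian isotopic.
\end{thm}

\begin{thm}\label{range}
Every Legendrian $(p,q)$-torus knot is an iterated stabilization of one with maximal $\tb$. If $p>0$, the maximum is $pq-p-q$, and it occurs only with $r=0$. If $p<0$, the maximum is $pq$, and it occurs exactly with the rotation numbers
\[
\pm(|p|-q-2qk),\qquad 0\le k<m .
\]
\end{thm}

For a Legendrian unknot $U$, let $C(U)$ be a ruling curve of class $p\mu+q\lambda$ on the boundary of a standard neighborhood of $U$. Its isotopy class depends only on that of $U$. On this torus $f(\mu)=0$, since a meridional ruling curve is an unknot with $\tb=-1$, and $f$ takes the value $r(U)$ on the divides. Hence
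\begin{equation}\label{cable}
f(a\mu+b\lambda)=b\,r(U),\qquad r(C(U))=q\,r(U),\qquad t(C(U))=-|p-q\tb(U)| .
\end{equation}

\begin{lem}\label{thicken}
Let $K$ be a Legendrian $(p,q)$-curve on a convex Heegaard torus $T$. Assume that $K$ is not a stabilization, or that $t(K)\ge-1$.
\begin{enumerate}
\item If $p>0$, then $K\simeq C(U)$, where $U$ is the unknot with $\tb=-1$.
\item If $p<0$, there are convex tori $T_0\subset\operatorname{int}V_0$ and $T_1\subset\operatorname{int}V_1$, parallel to $T$, with two dividing curves of slopes $-m-1$ and $-m$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Call a convex torus \dfn{integral} if it is parallel to $T$ and has two dividing curves with slope in the list
\[
\dots,\ -3,\ -2,\ -1,\ -\tfrac12,\ -\tfrac13,\ \dots
\]
An integral torus bounds a standard neighborhood of an unknot. By stabilizing or destabilizing an unknot (Theorem~\ref{unknots}), we find a disjoint parallel integral torus with either adjacent slope in the list. Legendrian cores of $V_0$ and $V_1$ with very negative $\tb$ give integral tori in $V_0$ far to the left of the list and in $V_1$ far to the right. We move these tori toward $p/q$ one term at a time.

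Let $d(s)$ be the geometric intersection number of the slopes $s$ and $p/q$. Thus $d(k)=|p-qk|$ and $d(-1/j)=|jp+q|$. Suppose $T'\subset\operatorname{int}V_i$ is integral of slope $s$, and let $s'$ be the next term toward $p/q$. If $p<0$, assume that $s'$ is on the same side of $p/q$ as $s$. If $p>0$, assume that $i=0$ and $s'\le-1$. In both cases $d(s)>d(s')\ge1$.

Take a convex annulus $A\subset V_i$ from $K$ to a ruling curve $C$ of slope $p/q$ on $T'$. We claim that some arc returns to $C$. If not, all $2d(s)$ ends on $C$ belong to arcs that cross $A$, so $t(K)\le-d(s)\le-2$. By hypothesis $K$ is then not a stabilization, so no arc returns to $K$ either, and $K\simeq C$ by Lemma~\ref{annulus}. But $C$ is a stabilization. Indeed, an annulus from $C$ to a ruling curve on an integral torus of slope $s'$ has more ends on $C$ than on its other boundary component. This contradiction proves the claim.

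So there is a bypass for $T'$ in $\operatorname{int}V_i$. By Theorem~\ref{attach}(2), attaching it gives an integral torus of slope $s'$. Since $-m-1<p/q<-m$ when $p<0$, repeating this step proves (2).

If $p>0$, we reach $T'\subset V_0$ of slope $-1$. Now no arc of $A$ returns to $C$, because the bypass would give a torus of slope $0$, contradicting tightness. As before, it follows that $t(K)\le-2$, that no arc returns to $K$, and that $K\simeq C=C(U)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{range} for $p>0$]
The knot $C(U)$ in Lemma~\ref{thicken}(1) has $t=-p-q$ and $r=0$. So no knot has $t=0$, and by stabilizing we see that none has $t>0$. Every knot therefore destabilizes in finitely many steps to one that is not a stabilization, and the latter is $C(U)$. Finally, the invariants of $S_+^aS_-^bC(U)$ determine $a$ and $b$.
\end{proof}

\subsection{Negative Legendrian Torus Knots}

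Now let $p<0$. By \eqref{cable}, $C(U)$ has $t=-e$ if $\tb(U)=-m$, and $t=-(q-e)$ if $\tb(U)=-m-1$. The next lemma rests on the fact that these two numbers add up to $-q$.

\begin{lem}\label{squeeze}
Let $T_0$ and $T_1$ bound nested standard neighborhoods of unknots with $\tb=-m-1$ and $\tb=-m$, the two tori being parallel. Let $\rho_0$ and $\rho$ be the respective rotation numbers of the unknots. Then $\sigma=\rho_0-\rho$ is $\pm1$.

Let $K$ be a Legendrian $(p,q)$-curve on a parallel torus between $T_0$ and $T_1$. Assume either that $t(K)=0$, or that $t(K)<0$ and $K$ is not a stabilization. Then
\[
t(K)=0\qquad\text{and}\qquad r(K)=q\rho+\sigma e .
\]
\end{lem}

\begin{proof}
Join a divide of $T_1$ by a convex annulus to a ruling curve of the same class on $T_0$. These curves have twisting $0$ and $-1$, so the annulus has exactly one arc. Their rotation numbers are $\rho$ and $\rho_0$ by \eqref{cable}. Lemma~\ref{annulus}(1) gives $\sigma=\pm1$.

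Next join $K$ by convex annuli to ruling curves of slope $p/q$ on $T_1$ and on $T_0$. By hypothesis no arc returns to $K$. The annuli therefore have $e-|t(K)|$ and $q-e-|t(K)|$ returning arcs, and
\[
|r(K)-q\rho|\le e-|t(K)|,\qquad |r(K)-q\rho_0|\le q-e-|t(K)| .
\]
Adding these gives $q=|q\rho_0-q\rho|\le q-2|t(K)|$. So $t(K)=0$ and both inequalities are equalities.
\end{proof}

\begin{lem}\label{peaks}
Every Legendrian $(p,q)$-torus knot has $t\le0$ and is an iterated stabilization of a knot with $t=0$. A knot with $t=0$ has $r=q\rho\pm e$ for some $\rho\in\{-m+1,-m+3,\dots,m-1\}$.
\end{lem}

\begin{proof}
If some knot has $t>0$, then some knot $L$ has $t=1$. On the boundary of a standard neighborhood of $L$, ruling curves that represent the torus framing have twisting $-1$. Choose parallel Heegaard tori, one on each side of $L$, each touching this neighborhood along such a ruling curve, and make them convex. Apply Lemma~\ref{thicken}(2) to both. The first gives $T_0$ and the second gives $T_1$, with $L$ between them. The knots $S_+L$ and $S_-L$ can be formed close to $L$, and they have $t=0$. By Lemma~\ref{squeeze} they have the same rotation number, which is absurd.

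Thus $t\le0$ always, and every knot destabilizes to one that is not a stabilization. Lemmas~\ref{thicken} and~\ref{squeeze} show that such a knot has $t=0$. They also give the value of $r$ whenever $t=0$.
\end{proof}

We postpone the proof of the next lemma to the end of this subsection.

\begin{lem}\label{unique}
Legendrian $(p,q)$-torus knots with $t=0$ and equal $r$ are Legendrian isotopic.
\end{lem}

For each integer $j$ with $|j|\le m$ there is exactly one unknot $U_j$ with $r=j$ and $\tb\in\{-m,-m-1\}$. Put $d_j=-t(C(U_j))$. The $d_j$ alternate between $e$ and $q-e$, so $d_j+d_{j+1}=q$. The rotation numbers allowed by Lemma~\ref{peaks} are exactly the numbers $qj+d_j$ with $-m\le j<m$.

\begin{lem}\label{valleys}
For $-m\le j<m$ there is a knot $K_j$ with $t=0$ and $r=qj+d_j$. It satisfies
\[
S_-^{d_j}K_j\simeq C(U_j),\qquad S_+^{d_{j+1}}K_j\simeq C(U_{j+1}).
\]
\end{lem}

\begin{proof}
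One of $U_j$ and $U_{j+1}$ is a stabilization of the other, so they have nested standard neighborhoods. Join $C(U_j)$ to $C(U_{j+1})$ by a convex annulus. It has $d_j+d_{j+1}=q$ arcs, and the rotation numbers of its boundary components differ by $q$. By Lemma~\ref{annulus}(1), every arc is returning.

Destabilize $C(U_j)$ across its $d_j$ arcs to get a knot $K_j$ with $t=0$. The remaining annulus has $d_{j+1}$ arcs, so
\[
r(K_j)\ge q(j+1)-d_{j+1}=qj+d_j .
\]
Hence equality holds and all $d_j$ stabilizations are negative. In the same way, $C(U_{j+1})$ is the $d_{j+1}$-fold positive stabilization of a knot with $t=0$ and $r=qj+d_j$. That knot is $K_j$ by Lemma~\ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{range} for $p<0$]
By the last three lemmas, the knots with maximal $\tb$ are the $K_j$, and every knot is an iterated stabilization of one of them. The numbers $q\rho\pm e$ are those listed in Theorem~\ref{range}, so that theorem is proved.

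Let $L=S_+^aS_-^bK_i$ and $L'=S_+^{a'}S_-^{b'}K_j$ have the same invariants, with $i\le j$. If $i=j$, then $(a,b)=(a',b')$ and we are done. If $i<j$, put $d=d_{i+1}$. Then
\[
2(a-a')=r(K_j)-r(K_i)\ge r(K_{i+1})-r(K_i)=2d ,
\]
so $a\ge d$. Since $S_+^dK_i\simeq C(U_{i+1})\simeq S_-^dK_{i+1}$, we have $L\simeq S_+^{a-d}S_-^{b+d}K_{i+1}$. Induction on $j-i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unique}]
Let $t(L)=0$, and make $L$ a divide on a Heegaard torus $T$ with $2n$ dividing curves. By Lemmas~\ref{thicken} and~\ref{squeeze}, $V_0$ lies in the interior of a standard neighborhood $N$ of an unknot with $\tb=-m$ and $r=\rho$, where
\[
r(L)=q\rho+\sigma e,\qquad \sigma=\pm1 .
\]
The parity of $\rho$ is fixed and $q$ does not divide $e$, so $r(L)$ determines $\sigma$.

Give $T$ and $\partial N$ meridional rulings. Let $D$ be a convex meridian disk of $N$ that meets both tori in ruling curves, oriented by $\mu$. Write $D=D_0\cup F$, where $D_0=D\cap V_0$ and $F$ is an annulus. Since $\tb(\partial D)=-1$, the dividing set of $D$ is a single arc. It crosses $\partial D_0$ at $2nq$ points, $q$ on each divide. The flow of $\partial_y$ for time $1/q$ preserves $\partial D_0$ and cyclically permutes the $q$ points on each divide.

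\smallskip\noindent
{\em Step 1. We may assume that $n=1$ and that $L$ is the divide in the positive region of $T$.}

As $2nq>2$, both $D_0$ and $F$ have an outermost arc along $\partial D_0$. These arcs give bypasses $E_0$ and $E_1$ in $N$, on opposite sides of $T$.

Suppose $n\ge2$. Then $E_0$ and $E_1$ do not cross the same pair of divides. If they did, we could cut off $\partial_y$ to a contact vector field supported in the collar, and move $D_0$ alone by its flow until the two outermost arcs had the same ends. Together with $F$, this would give a convex disk with a closed dividing curve.

It follows that $L$ is isotopic to a divide that misses one of the two bypasses. Indeed, if $L$ meets $E_0$, then by Lemma~\ref{divides} it is isotopic to both divides crossed by $E_0$, and one of these misses $E_1$. Attaching the bypass that is missed lowers $n$ by one, and keeps the divide on $T$ and $T$ inside $N$. Choose $D$ again and repeat until $n=1$. Then the two divides are isotopic, by Lemma~\ref{divides} applied to $E_0$.

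\smallskip\noindent
{\em Step 2. The dividing set of $D$.}

Put $\nu=\lambda-m\mu$, so that $[L]=q\nu-e\mu$. Evaluating the homomorphism $f$ of $T$ on $L$ gives
\[
q\,(f(\nu)-\rho)=e\,(f(\mu)+\sigma).
\]
Since $e$ and $q$ are coprime, there is an integer $k$ with $f(\nu)-\rho=ke$ and $f(\mu)+\sigma=kq$.

Ruling curves of $T$ in the classes $\mu$ and $\nu$ are unknots with $\tb=-q$ and $\tb=-m-e$. For these two unknots, and for the core of $N$, the sum $\tb+r$ is odd. Hence $kq\equiv q$ and $ke\equiv e\pmod 2$, so $k$ is odd. Theorem~\ref{unknots} also gives $|f(\mu)|\le q-1$. Therefore $k=\sigma$ and
\[
r(\partial D_0)=f(\mu)=\sigma(q-1).
\]

The $q$ arcs of $D_0$ cut it into $q+1$ disks. By the last formula, $q$ of them have sign $\sigma$ and just one, $Z$, has sign $-\sigma$. So every arc of $D_0$ is outermost, and $Z$ meets $\partial D_0$ in $q$ intervals.

The region of $D$ with sign $-\sigma$ is a single disk, and it meets $\partial D$ in one interval. It is obtained by gluing regions of $F$ to $Z$ along the $q$ intervals. Being a disk, it uses a different region of $F$ for each interval. Hence $q-1$ of these regions are half-disks, and the last is a strip running to $\partial D$. This determines the signed dividing set of $D$ up to diffeomorphism, once we know which interval carries the strip.

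\smallskip\noindent
{\em Step 3. Comparing two knots.}

Let $L'$ be another knot with $t=0$ and $r(L')=r(L)$. Construct $T'$, $V_0'$ and $D'$ for it in the same way; the sign $\sigma$ is the same. The collars of $T$ and $T'$ have the same standard model. So there is a contactomorphism $\phi$ between them that respects the two sides and the classes $\mu,\lambda$, and takes $L$ to $L'$. After composing with the flow of $\partial_y$, we may assume that $\phi$ takes $\partial D_0$ to $\partial D_0'$ and matches the intervals that carry the strips.

By Step 2, $\phi$ extends to a diffeomorphism $D\to D'$ that matches the signed dividing sets. By flexibility we may assume that it matches the characteristic foliations. It then extends to a contactomorphism between neighborhoods of $T\cup D$ and $T'\cup D'$. The rest of $V_0$ is a ball, so Theorem~\ref{ball} extends $\phi$ over $V_0$.

In the domain of $\phi$, thicken $V_0\cup D$ slightly to a solid torus $W$ that has $D$ as a meridian disk and $V_0$ in its interior. Make $\partial W$ convex, fixing $\partial D$. Since $\tb(\partial D)=-1$, the dividing set meets $\partial D$ twice. By tightness, it consists of two longitudes. So $W$ is a standard neighborhood of an unknot $U$, and $\phi(W)$ is a standard neighborhood of the unknot $\phi(U)$.

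Since $\phi$ preserves $\lambda$, we have $\tb(\phi(U))=\tb(U)$. Compare the global trivialization of $\xi$ over $W$ with its pull-back by $\phi$. As $[L]=q[U]$ in $H_1(W)$,
\[
q\,\big(r(\phi(U))-r(U)\big)=r(L')-r(L)=0 .
\]
Thus $\phi(U)\simeq U$ by Theorem~\ref{unknots}. It follows that $\phi|_W$ is isotopic to the inclusion through contact embeddings, and so $L'=\phi(L)\simeq L$.
\end{proof}

\subsection{Transversal Torus Knots}

\begin{cor}
Transversal $(p,q)$-torus knots are determined up to transversal isotopy by their self-linking number. The numbers that occur are the odd integers up to $pq-p-q$ when $p>0$, and up to $pq+|p|-q$ when $p<0$.
\end{cor}

\begin{proof}
Every transversal knot is the push-off of a Legendrian knot. Its self-linking number is $\tb-r$, and its isotopy class is unchanged when the Legendrian knot is negatively stabilized \cite{EFM}. Given two push-offs with equal self-linking numbers, stabilize negatively until the two values of $\tb$ agree. Then the rotation numbers agree too, and Theorem~\ref{main} applies. The range follows from Theorem~\ref{range}.
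\end{proof}

\end{document}
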